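# A short proof of Ivashkovich's extension theorem for meromorphic maps into pluriclosed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in all dimensions at once, of Ivashkovich's Hartogs-type theorem for meromorphic maps into compact manifolds with a $dd^c$-closed Hermitian metric. We close up holomorphic discs to compact curves in an auxiliary manifold and deduce that their area is a potential for the singular set. The period of a spherical shell is then, up to sign, the Riesz mass of this potential.

## 1. Introduction

Let $\Delta_t=\{|w|<t\}\subset\mathbb C$, $\Delta=\Delta_1$, and $R=\{r<|w|<1\}$ with $0<r<1$. For a non-empty open set $U\subset\Delta^n$, put
$$H=(\Delta^n\times R)\cup(U\times\Delta).$$
We write $\mathcal H^d$ for Hausdorff measure and $\dim_{\mathcal H}$ for Hausdorff dimension, and normalize $dd^c=i\partial\bar\partial$.

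**Theorem.** *Let $X$ be a compact complex manifold with a Hermitian form $\omega$ such that $dd^c\omega=0$, and let $f:H\to X$ be meromorphic. There is a closed set $A\subset\Delta^{n+1}$ such that $f$ extends meromorphically to $\Delta^{n+1}\setminus A$, extends across no point of $A$, and the following hold.*

*(a) $\dim_{\mathcal H}A\le 2n-2$. In particular $\mathcal H^{2n-1}(A)=0$.*

*(b) Locally, $A=\{\psi=-\infty\}$ for a plurisubharmonic function $\psi\not\equiv-\infty$.*

*(c) Let $B\Subset\Delta^{n+1}$ be a ball in a complex affine $2$-plane, with $B\cap A\neq\emptyset$ and $\partial B\cap A=\emptyset$. Then*
$$\int_{f(\partial B)}d^c\omega<0.$$
*Since $d^c\omega$ is closed, $f(\partial B)$ is not homologous to zero in $X$.*

If $\partial B$ meets the indeterminacy set, $f(\partial B)$ means the image of a small perturbation of $\partial B$ that avoids it. The integral does not depend on the perturbation (§2).

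This contains the Main Theorem of Ivashkovich [I04]. His transversal spheres are among the spheres in (c). He states that $A$ is *complete $(n-1)$-polar*: locally, for suitable projections to $\mathbb C^{n-1}$, almost every fibre meets $A$ in a complete pluripolar set. By (b) and Fubini's theorem this holds for every linear projection, because $\psi$ is locally integrable.

### Previous work

The cases of holomorphic and meromorphic functions are due to Hartogs and Levi. For Kähler $X$, Ivashkovich [I92a] proved that $A=\emptyset$, using Siu's extension theorem [S75]. He treated pluriclosed targets without rational curves in [I92b] and the general case in [I04]. There he notes that the blow-up method of [I99] also gives the case $n\le2$. Neji [Ne] recently gave a volume criterion for removing an isolated singularity when $n=1$.

The only proof of the full theorem that I know is the one in [I04, §§1–2]. It has four parts.

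1. A space of non-compact cycles is built from Banach analytic sets and proved finite-dimensional by a Fredholm argument. This is combined with results of [I99] and Josefson's theorem.
2. The case $n=1$ is proved, and then transferred to higher dimensions by slicing.
3. The current $f^*\omega$ is extended across $A$, using [I92b] and the Oka inequality of Fornæss and Sibony.
4. A primitive of the extended current is used to bound the volumes of two-dimensional slices of the graph. Part 1 is then applied to $2$-cycles.

### What is new

The proof below replaces these four parts by three short arguments.

* **Capping (§3).** One gluing turns the discs $f(z,\cdot)$ into compact curves. No new cycle space has to be constructed, and no $2$-cycles are parametrized.
* **Tilting (§5).** Statements (a) and (b), which are slightly sharper than those of [I04], follow by varying the direction of the discs.
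* **Period equals Riesz mass (§6).** Statement (c) reduces to the fact that a subharmonic function with a pole is not harmonic. We never extend $f^*\omega$ across $A$ or estimate the volume of the graph.

Two ideas are taken from [I04]: computing $dd^c$ of the area function, and applying the minimum principle to areas of cycles. Lemma 1 below is a variant of Theorem 1.5 and Proposition 1.9 of that paper. Proposition 2 is close to its Lemma 2.10, which is deduced there *from* the Main Theorem; we reverse the order. We use no result from Ivashkovich's papers, and we do not assume the Kähler case.

## 2. Standard tools

Besides basic facts on analytic sets, such as Remmert's proper mapping theorem, we use the following.

**Compact cycles** ([Ba]; see also [BM, Ch. IV] and [Fu]). Let $Y$ be a Hermitian complex manifold. Its compact effective $1$-cycles form a reduced complex space $\mathcal B(Y)$, the classical Barlet space. Write $|C|$ for the support of a cycle $C$.

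* **(B1)** A sequence of cycles converges if and only if it converges as currents and its supports stay in a compact set. The cycles supported in a given compact set, with area at most a given constant, form a compact set. The non-zero ones among them have area bounded away from $0$.
* **(B2)** Let $g\mapsto C_g$ be a holomorphic map from a reduced complex space $G$ to $\mathcal B(Y)$. The incidence set $\{(g,y):y\in|C_g|\}$ is analytic and proper over $G$. If $G$ is irreducible, this set has pure dimension $\dim G+1$, and with suitable multiplicities it is a cycle with generic fibre $C_g$.

**Stein theory.** A Stein submanifold of a complex manifold has a Stein neighbourhood [S76]. Holomorphic vector bundles on an annulus are trivial [Fo, §30].

**Small sets.** The $\sigma$-energy of a measure $\nu$ is $\iint|x-y|^{-\sigma}d\nu(x)\,d\nu(y)$. A Borel set of dimension $>\sigma$ carries a compactly supported probability measure of finite $\sigma$-energy. A set carrying such a measure has dimension $\ge\sigma$ [Ma, Ch. 8].

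Polar sets in $\mathbb R^{2n}$, and hence pluripolar sets in $\mathbb C^n$, have dimension $\le 2n-2$ [AG, §5.9]. A closed $\mathcal H^{d-1}$-null subset of a domain in $\mathbb R^d$ has dense connected complement.

**Pull-backs.** Let $f:\Omega\to X$ be meromorphic, with graph $\Gamma$. Its indeterminacy set $I(f)$ is analytic of codimension at least $2$. For a smooth form $\beta$ on $X$, define $f^*\beta$ as the direct image of $[\Gamma]\wedge\beta$ on $\Omega$. This operation commutes with $d$ and $d^c$, and it is the usual pull-back off $I(f)$.

Hence $dd^cf^*\omega=0$, and $f^*d^c\omega$ defines a class in $H^3(\Omega,\mathbb R)$. For a $3$-cycle $\Sigma$ avoiding $I(f)$, the period $\int_{f(\Sigma)}d^c\omega$ therefore depends only on the homology class of $\Sigma$ in $\Omega$.

## 3. Discs of bounded area

In §§3–4, $V\subset\mathbb C^n$ is a ball and $f:V\times R\to X$ is **holomorphic**.

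Let $W$ be the open set of points of $V$ having a neighbourhood $V'$ such that $f$ extends meromorphically to $V'\times\Delta$. Define $W_{\rm hol}\subset W$ in the same way, with holomorphic extensions. The indeterminacy set over $W$ lies in $W\times\bar\Delta_r$ and has complex dimension at most $n-1$. So $W_{\rm hol}$ is dense in $W$. Write $f_z=f(z,\cdot)$.

**Lemma 1.** *Let $r<t<1$. If $z_k\in W_{\rm hol}$ converge to $z_0\in V$ and the areas $\int_{\Delta_t}f_{z_k}^*\omega$ are bounded, then $z_0\in W$.*

*Proof.* We may shrink $V$ around $z_0$. Fix $s\in(r,t)$ and put
$$R'=\{s<|w|<t\},\qquad D=\mathbb P^1\setminus\bar\Delta_s,\qquad m=\dim X.$$

**Step 1: capping the discs.** The graph of $f_{z_0}$ in $R\times X$ has a Stein neighbourhood, and $f_{z_0}^*TX$ is trivial. By Cartan's Theorem B, a frame of this bundle extends to holomorphic vector fields $\xi_1,\dots,\xi_m$ on the neighbourhood, tangent to the fibres $\{w\}\times X$. Compose their flows:
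$$\Psi(z,w,y)=\bigl(z,\ e^{y_1\xi_1}\cdots e^{y_m\xi_m}(w,f(z,w))\bigr).$$
Take $V$ and a ball $\mathbb B\subset\mathbb C^m$ around $0$ small enough. Since $R'\Subset R$, the inverse function theorem shows that $\Psi$ is an open embedding of $V\times R'\times\mathbb B$ into $V\times R'\times X$. It preserves $(z,w)$ and maps $\{y=0\}$ onto the graph of $f$. Glue along it:
$$Y=(V\times\Delta_t\times X)\ \cup_\Psi\ (V\times D\times\mathbb B).$$
There is a holomorphic map $(z,w):Y\to V\times\mathbb P^1$. Two points with the same image lie in a common piece. Hence $Y$ is Hausdorff, so it is a complex manifold.

Call $D_z=\{z\}\times D\times\{0\}$ the *cap* over $z$, and put
$$F_z=(\{z\}\times\bar\Delta_s\times X)\cup D_z.$$
The union of the $F_z$ is proper over $V$, because $X$ is compact and $f$ is continuous up to $|w|=s$. Give $Y$ a Hermitian form $\alpha$ equal to $\omega+dd^c(|z|^2+|w|^2)$ near $\{|w|\le s\}$.

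For $z\in W_{\rm hol}$, the graph of $f_z$ over $\Delta_t$ and the cap $D_z$ together form a smooth compact curve $C_z\subset F_z$. The function $w$ maps it isomorphically onto $\mathbb P^1$. The curve $C_z$ depends continuously on $z$, and the $C_{z_k}$ have bounded area.

**Step 2: the family of capped discs.** Put
$$\mathcal C=\{(z,C)\in V\times\mathcal B(Y):D_z\subset|C|\},\qquad \phi(z,C)=z.$$
By (B2), $\mathcal C$ is an intersection of analytic sets, one for each point of $D$. So it is analytic.

The subset $\mathcal C_0=\{(z,C_z):z\in W_{\rm hol}\}$ is open in $\mathcal C$. Indeed, suppose that $(z'_j,C'_j)\in\mathcal C$ converge to a point of $\mathcal C_0$. For large $j$ we have $z_j'\in W_{\rm hol}$. Then $|C'_j|$ contains the irreducible curve $C_{z'_j}$, since it contains an open piece of it. The effective cycles $C'_j-C_{z'_j}$ have areas tending to $0$, so by (B1) they eventually vanish.

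By (B1), a subsequence of $(z_k,C_{z_k})$ converges to some $g_0\in\mathcal C$. Irreducible components are locally finite, so we may assume that the subsequence lies in a single irreducible component $G$ of $\mathcal C$. This component meets the open set $\mathcal C_0$, which $\phi$ maps homeomorphically onto $W_{\rm hol}$. Thus $\dim G=n$.

We claim that
$$|C|\subset F_z\qquad\text{for all }(z,C)\in G.\tag{1}$$
Let $Z\subset G\times Y$ be the incidence set, and define $p:Z\to G\times\mathbb P^1$ by $p(g,y)=(g,w(y))$. By (B2) and Remmert's theorem, every irreducible component of $Z$ maps onto $G$. The proper map $p$ is an isomorphism over $(G\cap\mathcal C_0)\times\mathbb P^1$. Hence $Z$ is irreducible and $p$ is generically one-to-one.

By the identity theorem, $z(y)=\phi(g)$ on all of $Z$. The caps define a section of $p$ over $G\times D$. Its image is closed in $p^{-1}(G\times D)$, and it is dense there because $p$ is generically one-to-one. So the part of $|C|$ over $D$ is exactly $D_z$. This proves (1).

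**Step 3: the connected components of $\Phi=G\cap\phi^{-1}(z_0)$ are compact.** By (1) and (B1), the area is a continuous function on $\Phi$ with compact sublevel sets.

It is also harmonic along every holomorphic disc $\Delta\to\Phi$. Indeed, let $Z'$ be the incidence cycle in $\Delta\times Y$. The $dd^c$ of the area is the direct image of $[Z']\wedge dd^c\alpha$. Near $\{|w|\le s\}$ we have $dd^c\alpha=0$. Over $D$, the support of $Z'$ is $\Delta\times D_{z_0}$. There $dd^c\alpha$ is the pull-back of a $4$-form on the curve $D_{z_0}$, so it vanishes too.

On each irreducible component of $\Phi$ the area attains its minimum, so it is constant by the minimum principle. (At a singular point, apply the principle on the normalizations of the local curves through that point.) Thus the area is locally constant on $\Phi$, and the connected components are compact.

**Step 4: the extension.** The connected component of $g_0$ is compact and open in $\Phi$. So it has an open neighbourhood $N\Subset G$ with $\partial N\cap\Phi=\emptyset$. Choose a ball $V'\ni z_0$ in $V$ disjoint from $\phi(\partial N)$, and put $N'=N\cap\phi^{-1}(V')$.

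The map $\phi:N'\to V'$ is proper, so its image is analytic. It is injective on the non-empty open set $N'\cap\mathcal C_0$, which has dimension $n$. Therefore $\phi(N')=V'$.

The part of $Z$ over $N'$ is proper over $V'$. By Remmert's theorem,
$$\Gamma=\bigcup_{(z,C)\in N'}|C|$$
is analytic in the part of $Y$ over $V'$. By (1), $\Gamma$ coincides over $V'\times R'$ with the graph of $f$.

Take the irreducible component of $\Gamma\cap(V'\times\Delta_t\times X)$ that contains this graph. It has dimension $n+1$, is proper over $V'\times\Delta_t$, and is one-sheeted over an open set. So it is the graph of a meromorphic extension of $f$, and $z_0\in W$. ∎

## 4. The area is a potential

Fix $t\in(r,1)$ and $\chi\in C_c^\infty(\Delta)$ with $\chi\geq0$ and $\chi=1$ on $\Delta_t$. Put
$$a(z)=\int_\Delta\chi\,f_z^*\omega,\qquad z\in W_{\rm hol}.$$

**Proposition 2.** *Suppose $W\ne\emptyset$. There are a smooth function $h$ and a plurisubharmonic function $u$ on $V$ such that $u$ is pluriharmonic on $W$ and*
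$$a=h-u\ \text{ on }W_{\rm hol},\qquad V\setminus W=\{u=-\infty\}.$$

*Proof.* Let $\pi(z,w)=z$. The form $\eta=dd^c(\chi f^*\omega)$ on $V\times R$ is smooth and closed. It vanishes where $\chi$ is locally constant, so its support is proper over $V$. Hence $\pi_*\eta$ is a smooth closed real $(1,1)$-form on the whole ball $V$. Write $\pi_*\eta=dd^ch$.

On $W\times\Delta$ we have $dd^cf^*\omega=0$ as currents. So $dd^c(\chi f^*\omega)$ equals $\eta$, extended by zero. It follows that
$$u=h-\pi_*(\chi f^*\omega)$$
is a $dd^c$-closed distribution on $W$, that is, a pluriharmonic function. On $W_{\rm hol}$ it equals $h-a$.

Suppose $u$ were bounded below along a sequence in $W$ converging to a point of $V\setminus W$. By density we could take the sequence in $W_{\rm hol}$. Then $a$ would be bounded along it, contradicting Lemma 1. So $u$ tends to $-\infty$ at every point of $V\cap\partial W$.

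Set $u=-\infty$ on $V\setminus W$. The resulting function is upper semicontinuous and satisfies the local submean inequality on complex lines at every point. So it is plurisubharmonic. ∎

By rescaling $w$, the proposition applies to any disc with any boundary annulus.

## 5. The extension and its singular set

Now let $f$ be as in the Theorem. For small $v\in\mathbb C^n$ put
$$\pi_v(z,w)=z-wv,\qquad Q_v=\{\zeta\in\mathbb C^n:|\zeta_j|<1-|v_j|\text{ for all }j\}.$$
For $\zeta\in Q_v$, the disc $L_{v,\zeta}=\{(\zeta+wv,w):w\in\Delta\}$ lies in $\Delta^{n+1}$, and its annulus $\{w\in R\}$ lies in $H$. We only consider $v$ so small that the whole disc lies in $H$ for a non-empty open set of $\zeta$.

Let $S_v\subset Q_v$ be the closed set of points over no neighbourhood of which the map $(\zeta,w)\mapsto f(\zeta+wv,w)$ extends meromorphically from $w\in R$ to $w\in\Delta$.

The points $\zeta$ whose annulus is contained in $I(f)$ form a proper analytic subset $J_v\subset Q_v$. If $\zeta\notin J_v$, its annulus meets $I(f)$ in a discrete set. So $f$ is holomorphic near some circle $|w|=\rho$ of that annulus, and Proposition 2 applies over a ball $V\ni\zeta$. It gives two alternatives: either $V\subset S_v$, or
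$$S_v\cap V=\{u_v=-\infty\}\quad\text{with }u_v\not\equiv-\infty\text{ plurisubharmonic on }V.\tag{2}$$
The alternatives define disjoint open subsets covering the connected set $Q_v\setminus J_v$. The second occurs, because some discs lie in $H$. So it holds everywhere on $Q_v\setminus J_v$, and
$$\dim_{\mathcal H}S_v\le2n-2.\tag{3}$$

**Definition of $A$.** Taking $v=0$, we extend $f$ to the complement of $S_0\times\bar\Delta_r$. This closed set has dimension at most $2n$, so it is nowhere dense and disconnects no domain. Local meromorphic extensions across its points are therefore unique and fit together.

Let $A\subset S_0\times\bar\Delta_r$ be the closed set of points at which there is no such extension. Then $f$ is meromorphic on $\Omega=\Delta^{n+1}\setminus A$. For $\zeta\in Q_v$ we have
$$\zeta\in S_v\iff L_{v,\zeta}\cap A\neq\emptyset.\tag{4}$$
Indeed, if the disc misses $A$, then so do the nearby discs, and $\zeta\notin S_v$. Conversely, an extension to a tube of discs agrees with $f$ off $A$, because $A$ does not disconnect the tube. So such a tube misses $A$.

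**Proof of (a).** We use Kaufman's averaging argument for projections [Ka]. Suppose that $\dim_{\mathcal H}A>2n-2$. Then $A$ carries a compactly supported probability measure $\nu$ of finite $\sigma$-energy, for some $\sigma\in(2n-2,2n)$. By (4), there is $\delta\in(0,1)$ such that $\pi_v(\operatorname{supp}\nu)\subset S_v$ whenever $|v|<\delta$.

For $x=(z,w)\ne0$,
$$\int_{|v|<\delta}|z-wv|^{-\sigma}\,dv\le \mathrm{const}\cdot|x|^{-\sigma}.$$
To check this, take $|x|=1$ by homogeneity. If $|w|\le\frac12$, then $|z-wv|\geq\frac13$. Otherwise the integrand is at most $2^\sigma|v-z/w|^{-\sigma}$, whose integral is uniformly bounded because $\sigma<2n$.

By Fubini's theorem, $(\pi_v)_*\nu$ has finite $\sigma$-energy for some $v$. This measure is carried by $S_v$, contradicting (3). ∎

**Proof of (b).** Fix $x\in A$. The lines through $x$ in the directions $(v,1)$, with $v$ small, sweep out an open subset of $\Delta^n\times R$. So $\pi_{v_0}(x)\in Q_{v_0}\setminus J_{v_0}$ for some small $v_0$.

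In (2), one radius $\rho$ and one ball $V\ni\pi_{v_0}(x)$ serve for all $v$ in a small ball $O$ around $v_0$. After shrinking $V$ and subtracting constants, we may assume that every $u_v$ is negative. After shrinking $O$, there is a ball $N\ni x$ with $\pi_v(N)\subset V$ for all $v\in O$.

Choose a dense sequence $(v_j)$ in $O$, and define on $N$
$$\psi=\sup_{j\geq 1}\ (u_{v_j}\circ\pi_{v_j}-j).$$
Each $\max(\psi,-k)$ is a maximum of finitely many plurisubharmonic functions. So their decreasing limit $\psi$ is plurisubharmonic. By (4), $\psi=-\infty$ on $A\cap N$.

Let $y=(z_y,w_y)\in N\setminus A$. The set of $v\in O$ for which the disc through $y$ meets $A$ is closed in $O$. It lies in the image of $A\setminus\{w=w_y\}$ under the smooth map
$$(z,w)\mapsto\frac{z-z_y}{w-w_y},$$
so it has measure zero by (a). Some $v_j$ lies outside it, and (4) gives $\psi(y)>-\infty$. ∎

## 6. The period is a Riesz mass

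We now prove (c). Fix $x\in B\cap A$, and let $P$ be the plane of $B$. Let $E$ be the union of $A$ and the indeterminacy set of $f$ in $\Omega$. Then $E$ is closed, and $\mathcal H^{2n-1}(E)=0$.

**General position** (cf. [Sh]). After an arbitrarily small rotation of $B$ about $x$, we may assume that $\mathcal H^1(E\cap P)=0$. For $n=1$ this already holds. For $n\ge2$, almost every complex line $\ell$ through $x$ meets $E$ only at $x$. Choose one close to a line of $P$. The planes containing $\ell$ give the fibres of a smooth map $\mathbb C^{n+1}\setminus\ell\to\mathbb P^{n-1}$. By Eilenberg's inequality [Ma, Theorem 7.7], almost every fibre meets the $\mathcal H^{2n-1}$-null set $E$ in an $\mathcal H^1$-null set.

A small change of the radius now gives $\partial B\cap E=\emptyset$. These changes preserve the class of $\partial B$ in $H_3(\Omega)$, and hence the period.

Choose new unitary affine coordinates $(z',\zeta,w)\in\mathbb C^{n-1}\times\mathbb C\times\mathbb C$ in which $P=\{z'=0\}$ and $B$ is centred at $0$. On $P$, put $\pi(\zeta,w)=\zeta$. The set $K=E\cap B$ is compact, and $\pi(K)\subset\mathbb C$ has measure zero.

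**Stokes' theorem.** The form $T=f^*\omega$ is smooth and $dd^c$-closed on $\bar B\setminus K$. Choose a real function $\kappa\in C^\infty_c(B)$ equal to $1$ near $K$. Then $(\kappa-1)T$ is smooth on $\bar B$. The form
$$\theta=dd^c\bigl((\kappa-1)T\bigr)$$
has compact support in $B$ and equals $dd^c(\kappa T)$ off $K$. Stokes' theorem gives
$$\int_B\theta=-\int_{\partial B}d^cT=-\int_{f(\partial B)}d^c\omega.\tag{5}$$

**Integration along the fibres.** For $\zeta\in\mathbb C\setminus\pi(K)$, put
$$b(\zeta)=\int_{\pi^{-1}(\zeta)}\kappa T.$$
This function vanishes for large $|\zeta|$. Off $\pi(K)$ it is smooth and satisfies $dd^cb=\pi_*\theta$.

Let $\zeta_0\in\pi(K)$. Choose $0<\rho'<\rho$ with
$$K\cap\pi^{-1}(\zeta_0)\subset\{|w|<\rho'\},\qquad \{\zeta_0\}\times\bar\Delta_\rho\subset B.$$
For a small ball $V\subset\mathbb C^n$ around $(0,\zeta_0)$, the map $f$ is holomorphic on $V\times\{\rho'<|w|<\rho\}$. The corresponding set $W_{\rm hol}$ contains every point $(0,\zeta)\in V$ with $\zeta\notin\pi(K)$. So Proposition 2 applies. Let $\chi$, $a$ and $u$ be as there.

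The function $\kappa-\chi$ vanishes near $K\cap\pi^{-1}(\zeta_0)$. Hence $b(\zeta)-a(0,\zeta)$ extends smoothly to a neighbourhood of $\zeta_0$. Thus, near $\zeta_0$ and off $\pi(K)$,
$$b=g-u(0,\cdot),$$
where $g$ is smooth near $\zeta_0$, and $u(0,\cdot)$ is subharmonic near $\zeta_0$ and harmonic off $\pi(K)$. In particular $dd^cg=\pi_*\theta$ off $\pi(K)$. By continuity this holds on a full neighbourhood of $\zeta_0$.

It follows that $b\in L^1(\mathbb C)$ and that
$$\mu=\pi_*\theta-dd^cb$$
is a positive measure on $\mathbb C$. Indeed, it vanishes off $\pi(K)$, and near each point of $\pi(K)$ it is the Riesz measure $dd^cu(0,\cdot)$.

Finally, take $\zeta_0=\pi(x)$. Since $f$ does not extend across $x$, the point $(0,\zeta_0)$ is not in $W$, just as in (4). So $u(0,\zeta_0)=-\infty$. Therefore $u(0,\cdot)$ is not harmonic near $\zeta_0$, and $\mu\neq0$.

Since $b$ has compact support, $dd^cb$ has total integral zero. By (5),
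$$\int_{f(\partial B)}d^c\omega=-\int_{\mathbb C}\pi_*\theta=-\mu(\mathbb C)<0.$$
This completes the proof of the Theorem. ∎

**Remark.** The general position argument gives a ball as in (c) around every point of $A$. So $A=\emptyset$ whenever $d^c\omega$ is exact. This recovers the Kähler case [I92a]. It also recovers [I04, Corollary 3]: if $\tau+\omega+\bar\tau$ is closed, with $\tau$ of type $(2,0)$, then $\partial\omega=-d\tau$, so $d^c\omega$ is exact.
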